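\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\kx}{\mathcal K}
\newcommand{\qx}{\mathcal Q}
\newcommand{\indi}{\boldsymbol 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of $k$-step replica symmetry breaking for the
spherical mixed $p$-spin glass at zero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Auffinger and Zeng proved that some spherical mixed $p$-spin glasses have
exactly two steps of replica symmetry breaking at zero temperature. We give a
short, elementary proof of their theorem, with no numerical input. We prescribe
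the Parisi measure and obtain the model from it by Hermite interpolation. The
same argument produces any finite number of steps, with the atoms at arbitrary
locations. We then deduce the analogous statement at positive temperature and
construct pure-like examples without a $2$-spin component.
\end{abstract}

\section{Introduction}

Let $S_N$ be the sphere of radius $\sqrt N$ in $\mathbb R^N$. By a \emph{model}
we mean a power series
\[
\xi(x)=\sum_{p\ge2}c_p^2x^p,\qquad c_p\ge0,\qquad \xi(1)=1,\qquad
\sum_{p\ge2}2^pc_p<\infty .
\]
All the models constructed below are polynomials. A model determines a spherical
mixed $p$-spin Hamiltonian $H_N$, the centered Gaussian process on $S_N$ with
$\mathbb E\,H_N(\sigma^1)H_N(\sigma^2)=N\xi(\sigma^1\cdot\sigma^2/N)$.

Write $\kx$ for the set of finite measures
\[
\nu(ds)=\indi_{[0,1)}(s)\gamma(s)\,ds+\Delta\,\delta_1(ds)
\]
with $\Delta>0$ and with $\gamma\ge0$ nondecreasing and right-continuous. To
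such a $\nu$ we attach the measure $\rho$ on $[0,1)$ given by
$\rho([0,s])=\gamma(s)$. The zero temperature form of the Crisanti--Sommers
functional \cite{CS} is
\[
\qx(\nu)=\frac12\Big(\int_0^1\xi'(s)\,\nu(ds)+\int_0^1\frac{ds}{\nu((s,1])}\Big).
\]
By Chen--Sen \cite{ChenSen} and Jagannath--Tobasco \cite{JT17}, $\qx$ has a
unique minimizer $\nu_P$ in $\kx$, and $N^{-1}\min_{S_N}H_N\to-\qx(\nu_P)$. One
calls $\nu_P$ the Parisi measure at zero temperature.

Given points $0=q_0<q_1<\dots<q_k=1$, we say that the model has $k$ steps of
replica symmetry breaking ($k$-RSB) with atoms at $q_0,\dots,q_k$ if $\nu_P$ has
the form
\begin{equation}\label{eq:krsb}
\nu(ds)=\sum_{i=1}^k m_i\indi_{[q_{i-1},1)}(s)\,ds+\Delta\,\delta_1(ds),
\qquad m_1,\dots,m_k,\Delta>0 .
\end{equation}
The atoms in question are those of $\rho+\Delta\delta_1$. For $k=2$ and $q_1=q$
this measure is $m_1\delta_0+m_2\delta_q+\Delta\delta_1$, which is how
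\eqref{eq:krsb} is recorded in \cite{AZ}. The main theorem of Auffinger and Zeng
\cite[Theorem 1]{AZ} asserts that $2$-RSB models exist. It is contained in the
case $k=2$ of the following result.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $0=q_0<q_1<\dots<q_k=1$. There is a polynomial model of degree
$2k+1$ that is $k$-RSB at zero temperature, with atoms at $q_0,\dots,q_k$.
\end{theorem}

A $2$-RSB phase was predicted for two-term spherical mixtures by Crisanti and
Leuzzi \cite{CL}. The proof in \cite{AZ} starts from such a mixture, for instance
$\frac57x^3+\frac27x^{16}$. It reduces the optimality conditions to two
transcendental equations, locates a solution through a monotonicity argument and
numerical evaluations, and obtains the remaining inequalities from Descartes'
rule of signs. Auffinger and Zhou \cite{AZhou} later improved this analysis and
found the zero temperature phase diagram of all two-term mixtures. Zhou
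\cite{Zhou} gave criteria for mixtures with more terms and verified them
numerically for a $3$-RSB example. For Ising spins at positive temperature,
Aronow and Lopatto \cite{AL} recently constructed $k$-RSB models for every $k$, by
adding interactions of very high degree one at a time. An earlier multiscale
construction of Talagrand \cite{Tal00} gives spherical models with many separated
overlap regions, but does not show that each region is a single atom. We know of
no earlier spherical example that is exactly $k$-RSB with $k\ge4$.

Our proof is short because it takes the model, and not the measure, as the
unknown. The optimality conditions are nonlinear in $\nu$ but \emph{linear} in
$\xi$. They ask that $\xi$ lie below a function $F$ built from $\nu$ and be
tangent to it at the atoms. We therefore choose $\nu$ and let $\xi$ be the Hermite
interpolant of $F$ at the atoms. It remains to check that $\xi\le F$ and that
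$\xi$ has nonnegative coefficients. For a suitable $\nu$, both facts can be read
off from the series of $(1-ts)^{-2}$ with $t$ small. The optimality conditions
are due to \cite{ChenSen,JT17}. Touching a function from below by its Hermite
interpolant is a classical device, used for example in \cite{CK}.

The models of Theorem \ref{thm:main} contain a $2$-spin term, whereas the examples
in \cite{AZ} do not. This matters for an application made there. Following
Auffinger and Ben Arous \cite{AB}, a model is called \emph{pure-like} if
\begin{equation}\label{eq:G}
G(\xi):=\log\frac{\xi''(1)}{\xi'(1)}
-\frac{[\xi''(1)-\xi'(1)][\xi''(1)-\xi'(1)+\xi'(1)^2]}{\xi''(1)\xi'(1)^2}>0 .
\end{equation}
They asked whether the pure-like models are exactly the $1$-RSB ones. This was
disproved in \cite{JT17} using a $2$-spin term, and in \cite{AZ} without one. A
variant of our construction recovers the latter conclusion.

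\begin{theorem}\label{thm:pure}
For every $k\ge1$ there is a pure-like polynomial model with $c_2=0$ that is
$k$-RSB at zero temperature.
\end{theorem}

Auffinger and Zeng also asked whether spherical $k$-RSB models exist for all
$k\ge3$, at zero or positive temperature \cite[Question 1]{AZ}. Theorem
\ref{thm:main} settles the first case, and its proof gives the second.

\begin{corollary}\label{cor:pos}
Let $k\ge1$ and $0=q_0<q_1<\dots<q_k<1$. There are a polynomial model and a
$\beta\in(0,\infty)$ such that the Parisi measure at inverse temperature $\beta$
has support $\{q_0,\dots,q_k\}$.
\end{corollary}

Our method does not decide the phase of a mixture given in advance. In particular
it does not replace the analysis of two-term mixtures in \cite{AZ,AZhou}. Nor do
we revisit the results of \cite{AZ} on the energy landscape.

Section \ref{sec:crit} proves the optimality criterion. Section \ref{sec:main}
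constructs the models and proves Theorem \ref{thm:main}. These two sections are
self-contained and use only calculus. Theorem \ref{thm:pure} and Corollary
\ref{cor:pos} are proved in Section \ref{sec:more}.

\section{A criterion for a $k$-RSB Parisi measure}\label{sec:crit}

Replacing $(\xi,\nu)$ by $(\lambda^2\xi,\nu/\lambda)$, with $\lambda>0$,
multiplies $\qx$ by $\lambda$ and preserves the form \eqref{eq:krsb}. We may thus
ignore the normalization $\xi(1)=1$ and divide by $\xi(1)$ at the end.

For $\nu$ as in \eqref{eq:krsb} and $s,u\in[0,1]$, put
\begin{equation}\label{eq:F}
\phi(s)=\nu([s,1]),\qquad F(u)=\int_0^u\int_0^s\frac{dr}{\phi(r)^2}\,ds .
\end{equation}
Since $\phi$ is continuous and positive, $F\in C^2[0,1]$. The next lemma is the
easy direction of \cite[Theorem 2]{ChenSen}, written in the obstacle form of
\cite{JT17}. For completeness we include the proof, which is the duality argument
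of \cite{JT17,JT18}.

\begin{lemma}\label{lem:crit}
Let $\nu$ be as in \eqref{eq:krsb}. Suppose that $\xi\le F$ on $[0,1]$, that
$\xi(q_i)=F(q_i)$ for $0\le i\le k$, and that $\xi'(1)=F'(1)$. Then $\nu$ is the
Parisi measure of $\xi$.
\end{lemma}

\begin{proof}
Let $g=F-\xi$, so that $g\ge0$ and $g'(0)=g'(1)=g(1)=0$. Take any
$\tilde\nu\in\kx$, with associated $\tilde\gamma$, $\tilde\rho$ and
$\tilde\phi(s)=\tilde\nu([s,1])$. By Fubini's theorem,
$\int\xi'\,d\tilde\nu=\int_0^1\xi''\tilde\phi\,ds$ and
\[
\int_0^1g''\tilde\phi\,ds=\int g'\,d\tilde\nu=\int_0^1g'\tilde\gamma\,ds
=-\int g\,d\tilde\rho .
\]
As $\xi''=\phi^{-2}-g''$, it follows that
\[
2\qx(\tilde\nu)=\int_0^1\Big(\frac{\tilde\phi}{\phi^2}+\frac1{\tilde\phi}\Big)ds
+\int g\,d\tilde\rho\ \ge\ \int_0^1\frac{2}{\phi}\,ds .
\]
Equality forces $\tilde\phi=\phi$. It does hold for $\tilde\nu=\nu$, because $g$
vanishes at the atoms of $\rho$. Hence $\nu$ is the unique minimizer.
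\end{proof}

\section{Examples of $k$-RSB models and the proof of Theorem \ref{thm:main}}
\label{sec:main}

Fix $0=q_0<\dots<q_k=1$, write $\|\cdot\|$ for the supremum norm on $[0,1]$, and
set
\[
W(u)=\prod_{i=0}^k(u-q_i)^2 .
\]
For $f\in C^2[0,1]$, let $If$ be the Hermite interpolant of $f$, that is, the
unique polynomial of degree at most $2k+1$ with the same value and the same first
derivative as $f$ at every $q_i$. The map $I$ is linear.

\begin{lemma}\label{lem:herm}
There is a constant $C$, depending only on $q_0,\dots,q_k$, with the following
property. If $f\in C^2[0,1]$ and $f(0)=f'(0)=0$, then every coefficient of $If$
is at most $C\|f''\|$ in absolute value, and
\[
|f-If|\le C\|f''\|\,W\quad\text{on }[0,1].
\]
\end{lemma}

\begin{proof}
The coefficients of $If$ are fixed linear combinations of the numbers $f(q_i)$
and $f'(q_i)$, each of which is at most $\|f''\|$ in absolute value. This gives
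the first claim, and also $\|(f-If)''\|\le C_1\|f''\|$ for a constant $C_1$. Given
$u\in[0,1]$, let $q_j$ be a nearest node. Taylor's formula at $q_j$ yields
$|(f-If)(u)|\le C_1\|f''\|(u-q_j)^2$. If $d$ is the smallest gap between nodes,
then $|u-q_i|\ge d/2$ for $i\ne j$, so $(u-q_j)^2\le(2/d)^{2k}W(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t>0$ be small. The constants implicit in $O(\cdot)$ depend only on the nodes.
Define $\nu$ by \eqref{eq:krsb} with
\[
m_1=t,\qquad m_2=\dots=m_k=t^{2k+1},\qquad
\Delta=1-t-t^{2k+1}\sum_{i=1}^{k-1}(1-q_i)>0,
\]
let $\phi$ and $F$ be as in \eqref{eq:F}, and take
\[
\xi=IF .
\]
The equalities required in Lemma \ref{lem:crit} hold by the definition of $I$. We
must show that $\xi$ is a model and that $\xi\le F$.

We have $\phi(s)=1-ts-t^{2k+1}\sum_{i=1}^{k-1}(s-q_i)_+$. Therefore, uniformly on
$[0,1]$,
\[
F''(s)=\frac1{(1-ts)^2}+O(t^{2k+1})
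=\sum_{p=2}^{2k+2}(p-1)(ts)^{p-2}+O(t^{2k+1}).
\]
Integrating twice and writing $\eps=t^{2k}/(2k+2)$, we get
\[
F(u)=\sum_{p=2}^{2k+1}\frac{t^{p-2}}{p}u^p+\eps u^{2k+2}+E(u),
\qquad E(0)=E'(0)=0,\quad \|E''\|=O(t^{2k+1}).
\]
The map $I$ fixes polynomials of degree at most $2k+1$, and it sends $u^{2k+2}$ to
$u^{2k+2}-W(u)$. Hence
\begin{align}
\xi(u)&=\sum_{p=2}^{2k+1}\frac{t^{p-2}}{p}u^p
+\eps\big(u^{2k+2}-W(u)\big)+IE(u),\label{eq:xi}\\
F-\xi&=\eps W+(E-IE).\label{eq:gap}
\end{align}

The polynomial $\xi$ has no constant or linear term, since $F(0)=F'(0)=0$. For
$2\le p\le2k+1$, its coefficient of $u^p$ is $t^{p-2}/p+O(t^{2k})$ by
\eqref{eq:xi} and Lemma \ref{lem:herm}. This is positive for small $t$, because
$p-2<2k$. So $\xi$ is, up to normalization, a model of degree $2k+1$. Finally,
\eqref{eq:gap} and Lemma \ref{lem:herm} give, for small $t$,
\[
F-\xi\ \ge\ \Big(\frac{t^{2k}}{2k+2}-O(t^{2k+1})\Big)W\ \ge\ 0
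\quad\text{on }[0,1].
\]
By Lemma \ref{lem:crit}, $\nu$ is the Parisi measure of $\xi$.
\end{proof}

\begin{example}[A quintic $2$-RSB model]
Take $k=2$ and any $q\in(0,1)$. Let $F(0)=F'(0)=0$ and
$F''(s)=(1-ts-t^5(s-q)_+)^{-2}$. For small $t>0$, the quintic tangent to $F$ at
$0$, $q$ and $1$ is
\[
\xi(u)=\frac{u^2}2+\frac{tu^3}3+\frac{t^2u^4}4+\frac{t^3u^5}5+O(t^4),
\]
and its Parisi measure has $\rho=t\,\delta_0+t^5\delta_q$ and
$\Delta=1-t-t^5(1-q)$. Since $\xi''=1+O(t)$ on $[-1,1]$, this model is also
convex.
\end{example}

\begin{remark}
With $m_2=\dots=m_k=0$, the same computation gives a $1$-RSB model for which
$F-\xi$ has zeros at $q_1,\dots,q_{k-1}$ that carry no mass. The creation of an
atom at such a zero is the mechanism of the transitions studied in
\cite{AZhou,AL}. Interpolation lets us place all these zeros at once, and keeps
them in place when they are given mass.
\end{remark}

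\section{Proof of Theorem \ref{thm:pure} and Corollary \ref{cor:pos}}
\label{sec:more}

For Theorem \ref{thm:pure} we replace the term $\eps W$ in \eqref{eq:gap} by a
polynomial large enough to cancel the $2$-spin component.

\begin{proof}[Proof of Theorem \ref{thm:pure}]
\emph{Step 1: cancelling the quadratic term.} Let
$L(u)=\sum_{p\ge2}u^p/p=-\log(1-u)-u$ and $R(y)=\prod_{j=2}^{k+1}(1-jy)^2$, and
let $K$ be the sum of the absolute values of the coefficients of $R'$. Choose $M$
so that $H:=\sum_{p=1}^M1/p>3K/2$, and set
\[
b(u)=\frac1H\sum_{p=1}^M\frac{u^p}p,\qquad V(u)=\frac{u^2}2R(b(u)).
\]
The coefficients of each power of $b$ are nonnegative and sum to $1$, while those
of $b'$ lie in $[0,1/H]$. So the coefficients of $(R\circ b)'=R'(b)\,b'$ are at
most $K/H$. For $p\ge3$, the coefficient of $u^p$ in $V$ is therefore at most
$K/(2H(p-2))<1/p$. The coefficient of $u^2$ is $1/2$. Thus
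\[
L(u)-V(u)=\sum_{p\ge3}a_pu^p\qquad\text{with all }a_p>0 .
\]
On $[0,1]$ we have $b'>0$, $b(0)=0$ and $b(1)=1$. Hence $V\ge0$ has exactly $k+1$
zeros $0=r_0<r_1<\dots<r_k<1$ in $[0,1]$, each of order two. Put $t=r_k$ and
$q_i=r_i/t$, and define $W$ and $I$ with these nodes. Then $V(tu)\ge cW(u)$ on
$[0,1]$ for some $c>0$.

\emph{Step 2: adding the atoms.} For $f$ as in Lemma \ref{lem:herm}, let
$I^*f=If-aW$, where $a$ is chosen to cancel the coefficient of $u^2$. This is
possible because the coefficient of $u^2$ in $W$ is $q_1^2\cdots q_k^2>0$. The
polynomial $I^*f$ is still tangent to $f$ at the nodes, and it involves only the
powers $u^3,\dots,u^{2k+2}$. As $a=O(\|f''\|)$, both bounds of Lemma
\ref{lem:herm} hold for $I^*$, with a larger $C$.

For large $n$, let $\nu_n$ be the measure \eqref{eq:krsb} with
\[
\phi(s)=\frac1t-s-\frac1n\sum_{i=1}^{k-1}(s-q_i)_+ ,
\]
so that $m_1=1$, $m_2=\dots=m_k=1/n$ and $\Delta=\phi(1)>0$. Let $F_n$ be the
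corresponding function \eqref{eq:F}, let $L_n$ be the Taylor polynomial of $L$ of
degree $n$, and put $E_n(u)=F_n(u)-L_n(tu)$. The second derivatives of $F_n(u)$
and $L_n(tu)$ both tend to $(1/t-u)^{-2}$ uniformly on $[0,1]$, so
$\|E_n''\|\to0$. For $n\ge\deg V$, define
\[
\xi_n(u)=L_n(tu)-V(tu)+I^*E_n(u)=\sum_{p=3}^na_pt^pu^p+I^*E_n(u).
\]
The last term affects only the degrees $3,\dots,2k+2$, and its coefficients tend
to $0$. So for large $n$, $\xi_n$ is up to normalization a model with $c_2=0$.
Moreover,
\[
F_n(u)-\xi_n(u)=V(tu)+(E_n-I^*E_n)(u)\ge\big(c-C\|E_n''\|\big)W(u)\ge0,
\]
and $F_n-\xi_n$ vanishes with its derivative at every node. By Lemma
\ref{lem:crit}, $\xi_n$ is $k$-RSB.

\emph{Step 3: the sign of $G$.} As in \cite{JT17}, we relate the pure-like
condition to a comparison of second derivatives at $1$. For $y>0$ let
\[
\kappa(y)=\frac{1+y}{y^2}\log(1+y)-\frac1y=\int_0^1\frac{1-r}{1+yr}\,dr ,
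\]
a strictly decreasing function. Substituting $\xi''(1)=(1+y)\xi'(1)$ in
\eqref{eq:G} gives
\begin{equation}\label{eq:G2}
G\Big(\frac{\xi}{\xi(1)}\Big)
=\frac{y^2}{1+y}\Big(\kappa(y)-\frac{\xi(1)}{\xi'(1)}\Big).
\end{equation}
For $\xi(u)=L(tu)$ we have $y=t/(1-t)$ and
$\xi(1)/\xi'(1)=(1-t)L(t)/t^2=\kappa(y)$, so \eqref{eq:G2} vanishes. Subtracting
$V(tu)$ leaves $\xi(1)$ and $\xi'(1)$ unchanged and strictly decreases
$\xi''(1)$. It thus strictly decreases $y$, which stays positive because
$\xi_\infty(u):=L(tu)-V(tu)=\sum_{p\ge3}a_pt^pu^p$. Hence \eqref{eq:G2} is positive
for $\xi_\infty$. Since $\xi_n\to\xi_\infty$ in $C^2[0,1]$, it is positive for
$\xi_n$ when $n$ is large.
\end{proof}

We turn to positive temperature. For a probability measure $\mu$ on $[0,1]$, let
$\hat\mu(s)=\int_s^1\mu([0,r])\,dr$. The Parisi measure at inverse temperature
$\beta$ is the unique minimizer of
\[
\mu\mapsto\frac12\int_0^1\Big(\beta^2\xi''(s)\hat\mu(s)+\frac1{\hat\mu(s)}
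-\frac1{1-s}\Big)ds .
\]
We use Talagrand's criterion \cite[Proposition 2.1]{Tal06}, in the form given in
\cite[Theorem 1.1]{JT18}. Suppose that $\mu$ is supported away from $1$, and let
$\eta(u)=\int_0^u\int_0^s\hat\mu(r)^{-2}\,dr\,ds$. If $\eta\ge\beta^2\xi$ on
$[0,1)$, with equality on the support of $\mu$, then $\mu$ is the minimizer.

\begin{proof}[Proof of Corollary \ref{cor:pos}]
Apply the construction of Section \ref{sec:main} to the nodes $q_0,\dots,q_k,1$,
and rescale so that $\xi(1)=1$. We obtain $\xi$, $\gamma$, $\Delta$, $\phi$ and $F$
such that $\xi\le F$, with equality at the nodes. Set
\[
\beta=\frac{\phi(q_k)}{1-q_k}=\gamma(q_k)+\frac{\Delta}{1-q_k}>\gamma(q_k).
\]
Define $\mu$ by $\mu([0,s])=\gamma(s)/\beta$ for $s<q_k$ and $\mu([0,q_k])=1$. This
is a probability measure with support $\{q_0,\dots,q_k\}$. On $[0,q_k]$ we have
$\beta\hat\mu=\phi$. On $[q_k,1]$ the functions $\beta\hat\mu$ and $\phi$ are
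affine, with slopes $-\beta$ and $-\gamma(q_k)$, so $\beta\hat\mu\le\phi$ there.
Therefore $\eta\ge\beta^2F\ge\beta^2\xi$ on $[0,1)$, with equality at
$q_0,\dots,q_k$, and the criterion applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} P.~M. Aronow and P.~Lopatto.
Replica symmetry breaking at arbitrary depth.
arXiv:2609.05317, 2026.

\bibitem{AB} A.~Auffinger and G.~Ben Arous.
Complexity of random smooth functions on the high-dimensional sphere.
\emph{Ann. Probab.} 41 (2013), 4214--4247.

\bibitem{AZ} A.~Auffinger and Q.~Zeng.
Existence of two-step replica symmetry breaking for the spherical mixed $p$-spin
glass at zero temperature.
\emph{Comm. Math. Phys.} 370 (2019), 377--402. arXiv:1802.02991.

\bibitem{AZhou} A.~Auffinger and Y.~Zhou.
The spherical $p+s$ spin glass at zero temperature.
arXiv:2209.03866, 2022.

\bibitem{ChenSen} W.-K. Chen and A.~Sen.
Parisi formula, disorder chaos and fluctuation for the ground state energy in the
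spherical mixed $p$-spin models.
\emph{Comm. Math. Phys.} 350 (2017), 129--173.

\bibitem{CK} H.~Cohn and A.~Kumar.
Universally optimal distribution of points on spheres.
\emph{J. Amer. Math. Soc.} 20 (2007), 99--148.

\bibitem{CL} A.~Crisanti and L.~Leuzzi.
Amorphous-amorphous transition and the two-step replica symmetry breaking phase.
\emph{Phys. Rev. B} 76 (2007), 184417.

\bibitem{CS} A.~Crisanti and H.-J. Sommers.
The spherical $p$-spin interaction spin glass model: the statics.
\emph{Z. Phys. B} 87 (1992), 341--354.

\bibitem{JT17} A.~Jagannath and I.~Tobasco.
Low temperature asymptotics of spherical mean field spin glasses.
\emph{Comm. Math. Phys.} 352 (2017), 979--1017.

\bibitem{JT18} A.~Jagannath and I.~Tobasco.
Bounds on the complexity of replica symmetry breaking for spherical spin glasses.
\emph{Proc. Amer. Math. Soc.} 146 (2018), 3127--3142. arXiv:1607.02134.

\bibitem{Tal00} M.~Talagrand.
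Multiple levels of symmetry breaking.
\emph{Probab. Theory Related Fields} 117 (2000), 449--466.

\bibitem{Tal06} M.~Talagrand.
Free energy of the spherical mean field model.
\emph{Probab. Theory Related Fields} 134 (2006), 339--382.

\bibitem{Zhou} Y.~Zhou.
The spherical mixed $p$-spin glass at zero temperature.
arXiv:2303.04943, 2023.

\end{thebibliography}

\end{document}
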